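\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{\sc Theorem\rm}[section]
\newtheorem{proposition}[theorem]{\sc Proposition\rm}
\newtheorem{lemma}[theorem]{\sc Lemma\rm}
\numberwithin{equation}{section}

\begin{document}

\title{On the uniqueness of Ginzburg-Landau minimisers\\ up to a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ignat, Nguyen, Slastikov and Zarnescu determined the set of $\R^n$-valued minimisers of the Ginzburg-Landau functional when the potential is strictly convex in $|u|^2$ and the boundary values lie in a closed half-space through the origin. We give a short proof of their theorems under the same hypotheses. A single comparison map shows that any two distinct minimisers are mirror images in a hyperplane containing the boundary values. No Hardy decomposition is needed, and escaping and non-escaping minimisers are treated together. The argument also applies to harmonic maps.
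\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $m,n\geq 1$, let $\eps>0$, and let $\Omega\subset\R^m$ be a bounded connected open set with smooth boundary. This note concerns the energy
\[
E_\eps(u)=\int_\Omega\Big[\frac12|\nabla u|^2+\frac1{2\eps^2}W(1-|u|^2)\Big]\,dx
\]
on the class
\[
\A=\{u\in H^1(\Omega;\R^n):\ u=u_{bd}\text{ on }\partial\Omega\},\qquad u_{bd}\in H^{1/2}\cap L^\infty(\partial\Omega;\R^n).
\]
Two assumptions are in force throughout. The potential $W\in C^1((-\infty,1])$ satisfies
\begin{equation}\label{ass:W}
W\text{ is strictly convex},\qquad W(0)=0,\qquad W(t)>0\text{ for }t\neq0,
\end{equation}
and there is a unit vector $e\in\R^n$ with
\begin{equation}\label{ass:bd}
u_{bd}\cdot e\geq0\quad\text{a.e. on }\partial\Omega.
\end{equation}
A map $u\in\A\cap L^\infty$ is a \emph{critical point} of $E_\eps$ if it is a weak solution of
\begin{equation}\label{EL}
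-\Delta u=q_u\,u\quad\text{in }\Omega,\qquad\text{where }q_u:=\eps^{-2}W'(1-|u|^2)\in L^\infty(\Omega).
\end{equation}

As in \cite{INSZ}, the image of an integrable map means the set of its values at Lebesgue points, and $V$ denotes the linear span of $u_{bd}(\partial\Omega)$. Almost every point is a Lebesgue point, and the value there is a limit of averages. Hence the image lies in a given subspace exactly when the map takes values in that subspace a.e. In particular, $u_{bd}\in V$ a.e., and for $\nu\in\R^n$,
\begin{equation}\label{perp}
\nu\perp V\quad\Longleftrightarrow\quad u_{bd}\cdot\nu=0\ \text{ a.e. on }\partial\Omega.
\end{equation}
Let $O_V$ be the group of all $R\in O(n)$ that fix $V$ pointwise. Its action $u\mapsto Ru$ preserves $\A$ and $E_\eps$. For a unit vector $\nu$ we write $S_\nu y=y-2(y\cdot\nu)\nu$ for the reflection in $\nu^\perp$.

Our aim is to reprove the two main theorems of Ignat, Nguyen, Slastikov and Zarnescu. The first is about critical points with a positive component.

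\begin{theorem}[{\cite[Theorem 1.3]{INSZ}}]\label{thm:crit}
Let $u\in\A\cap L^\infty$ be a critical point of $E_\eps$ with $u\cdot e>0$ a.e. in $\Omega$. Then $u$ minimises $E_\eps$ over $\A$. Furthermore:
\begin{enumerate}
\item if $u_{bd}(x_0)\cdot e>0$ at some Lebesgue point $x_0$ of $u_{bd}$, there is no other minimiser;
\item if $u_{bd}\cdot e=0$ a.e. on $\partial\Omega$, the minimisers are exactly the maps $Ru$ with $R\in O_V$.
\end{enumerate}
\end{theorem}

The second says exactly when uniqueness fails.

\begin{theorem}[{\cite[Theorem 1.4]{INSZ}}]\label{thm:min}
The energy $E_\eps$ has a minimiser $u$ over $\A$, and the set of all minimisers is $\{Ru:R\in O_V\}$. This set has more than one element if and only if the following two conditions hold:
\begin{enumerate}
\item $u_{bd}\cdot e=0$ a.e. on $\partial\Omega$;
\item some minimiser $\tilde u$ of $E_\eps$ over $\A_{res}:=\{w\in\A:\ w\in V+\R e\text{ a.e.}\}$ satisfies $\tilde u(\Omega)\not\subset V$.
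\end{enumerate}
In that case the minimisers over $\A_{res}$ are precisely $\tilde u$ and $S_e\tilde u$.
\end{theorem}

We derive every uniqueness assertion above from one statement.

\begin{proposition}\label{prop:refl}
Suppose that $u$ and $w$ are distinct minimisers of $E_\eps$ over $\A$. Then $e\perp V$, and there is a unit vector $\nu\perp V$ such that
\[
w=S_\nu u\qquad\text{and}\qquad u\cdot\nu>0\quad\text{a.e. in }\Omega.
\]
\end{proposition}

The proof takes the average of $u$ and $w$ and replaces its $e$-component by the length of the $\R^{1+n}$-valued map
\[
z=\Big(\frac{u+w}2\cdot e,\ \frac{u-w}2\Big).
\]
The resulting map $\xi$ is again a minimiser, which forces $z$ to point in a fixed direction. The proposition can be read off from this.

\medskip

\noindent{\bf Relation to earlier work.}
The proof in \cite{INSZ} divides the difference of two minimisers by a positive component $u\cdot e$. The remainder in the resulting Hardy decomposition, extended to $H^1_0$ by approximation, shows that the quotient is constant, and $R$ is then found by a computation in normalised coordinates. For non-escaping minimisers with $u\cdot e\equiv0$ this division is impossible, and a second argument, based on the second variation, is needed. Proposition~\ref{prop:refl} replaces all of these steps. Later papers, such as Ignat and Rus \cite{IR} on mixed boundary conditions, also use the Hardy decomposition. That method has a wider range than ours: it is used for vortex boundary data that violate \eqref{ass:bd}, see \cite{INSZ2,IN}.

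The ingredients of our proof have the following origins. For $n=1$ one has $\xi=\sqrt{(u^2+w^2)/2}$, and the comparison is the classical hidden convexity of the Dirichlet integral; see Benguria, Brezis and Lieb \cite{BBL}, Lieb and Loss \cite[Theorem 7.8]{LL} for the equality case, and Brasco and Franzina \cite{BF}. For sphere-valued maps, $\xi$ is obtained by averaging the components orthogonal to $e$ and lifting to the hemisphere. To our recollection this convexity underlies the uniqueness theorem of Sandier and Shafrir \cite{SS}; we have not re-examined their text, and we credit the idea to them. In the special case $u\cdot e\equiv w\cdot e\equiv0$, the map $\xi$ appears at the end of the proof of \cite[Theorem 1.4]{INSZ}, where it serves to produce an escaping minimiser. From \cite{INSZ} we also keep the truncation in Lemma~\ref{lem:exist}, the inequality \eqref{tangent} with its harmonic map analogue, and the map \eqref{fold}; all are reproved here. Our contribution is the observation that the equality case for $z$ alone gives the whole classification.

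\medskip

\noindent{\bf Standard tools.}
Besides the basic theory of $H^1$ (traces, Poincar\'e's inequality, Rellich's theorem), we use two textbook facts.
\begin{itemize}
\item[(L)] \emph{Lipschitz composition.} If $T:\R^N\to\R^k$ is $1$-Lipschitz and $z\in H^1(\Omega;\R^N)$, then $T(z)\in H^1$ and $|\nabla (T(z))|\leq|\nabla z|$ a.e. The trace of $T(z)$ is $T$ applied to the trace of $z$.
\item[(M)] \emph{Strong maximum principle.} Let $q\in L^\infty(\Omega)$, and let $\rho\in H^1(\Omega)$ satisfy $\rho\geq0$, $\rho\not\equiv0$ and $-\Delta\rho\geq q\rho$ weakly. Then $\rho$ has positive essential infimum on every ball compactly contained in $\Omega$; see \cite[Theorem 8.18]{GT}.\footnote{In every dimension $m\geq1$ this reduces to the minimum principle for superharmonic functions. Indeed, if $\kappa>\|q\|_\infty^{1/2}$, then $\rho(x)\cos(\kappa y)$ is non-negative and superharmonic in $\Omega\times(-\frac{\pi}{2\kappa},\frac{\pi}{2\kappa})$.}
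\end{itemize}

Section~\ref{sec:refl} contains the proof of Proposition~\ref{prop:refl}. The two theorems are deduced in Sections~\ref{sec:crit} and~\ref{sec:min}, and Section~\ref{sec:HM} treats harmonic maps. In the proofs we write $E$ for $E_\eps$ and choose orthonormal coordinates with $e=e_n$.

\section{Comparison of two minimisers. Proof of Proposition~\ref{prop:refl}}\label{sec:refl}

We first record the usual existence statement.

\begin{lemma}\label{lem:exist}
The energy $E$ attains a finite minimum on $\A$. Every minimiser is bounded and solves \eqref{EL}.
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest-point projection of $\R^n$ onto the closed ball of radius $M=\max\{1,\|u_{bd}\|_\infty\}$ about the origin. For $u\in\A$, the map $\Pi(u)$ is bounded and lies in $\A$ by (L), so $\inf_\A E<\infty$. A minimising sequence is bounded in $H^1$. A subsequence converges weakly and a.e., and its limit is a minimiser by weak lower semicontinuity and Fatou's lemma.

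By \eqref{ass:W}, $W(1-s)$ is strictly increasing for $s\geq1$. With (L), this gives $E(\Pi(u))<E(u)$ for any $u\in\A$ of finite energy, unless $|u|\leq M$ a.e. Thus minimisers are bounded, and variations in $C_c^\infty$ give \eqref{EL}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refl}]
Write $u=a+d$ and $w=a-d$, so that $a\in\A$ and $0\not\equiv d\in H^1_0(\Omega;\R^n)$. Set
\[
z=(a_n,d):\Omega\to\R^{1+n},\qquad \rho=|z|,\qquad \xi=(a_1,\dots,a_{n-1},\rho).
\]

\noindent{\it Step 1: $\xi$ is a minimiser.}
By (L) and \eqref{ass:bd}, the trace of $\rho$ is $|u_{bd}\cdot e|=u_{bd}\cdot e$. Hence $\xi\in\A$. The parallelogram law and the inequality $|\nabla\rho|\leq|\nabla z|$ give
\begin{equation}\label{mid}
|\xi|^2=|a|^2+|d|^2=\frac{|u|^2+|w|^2}2,\qquad
|\nabla\xi|^2\leq|\nabla a|^2+|\nabla d|^2=\frac{|\nabla u|^2+|\nabla w|^2}2 .
\end{equation}
Since $W$ is convex, $E(\xi)\leq\frac12(E(u)+E(w))=\min_\A E$. So $\xi$ is a minimiser, and equality holds a.e. in both the gradient inequality and the convexity inequality. As $W$ is strictly convex, this means
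\begin{equation}\label{equal}
|\nabla\rho|=|\nabla z|\qquad\text{and}\qquad|u|=|w|\qquad\text{a.e. in }\Omega.
\end{equation}

\noindent{\it Step 2: $z$ has constant direction.}
The last component of \eqref{EL} for $\xi$ reads $-\Delta\rho=q_\xi\,\rho$, and $\rho\geq|d|\not\equiv0$. By (M), $\rho$ is locally bounded away from zero. Therefore $\theta=z/\rho$ belongs to $H^1_{loc}$. Differentiating $z=\rho\theta$ and using $|\theta|=1$, we find
\[
|\nabla z|^2=|\nabla\rho|^2+\rho^2|\nabla\theta|^2 .
\]
By \eqref{equal} and the connectedness of $\Omega$, $\theta$ is constant. Since $d\not\equiv0$, the last $n$ components of $z=\rho\theta$ read
\begin{equation}\label{rankone}
d=c\,\rho\,\nu\qquad\text{for a constant }c>0\text{ and a constant unit vector }\nu\in\R^n.
\end{equation}

\noindent{\it Step 3: The reflection.}
By \eqref{rankone}, $\rho$ has zero trace. Thus $u_{bd}\cdot e=0$, that is, $e\perp V$. Next,
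\[
0=|u|^2-|w|^2=4\,a\cdot d=4c\rho\,(a\cdot\nu),
\]
so $a\cdot\nu=0$ a.e. Taking traces gives $\nu\perp V$ by \eqref{perp}. Finally, $u\cdot\nu=d\cdot\nu=c\rho>0$ and $w=u-2d=u-2(u\cdot\nu)\nu$.
\end{proof}

The reflection $S_\nu$ belongs to $O_V$ when $\nu\perp V$, and $O_V$ maps minimisers to minimisers. Consequently, for any minimiser $u$,
\begin{equation}\label{orbit}
\{\text{minimisers of $E$ over }\A\}=\{Ru:\ R\in O_V\}.
\end{equation}

\section{Positive critical points of $E_\eps$. Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

What remains to be shown is that $u$ is a minimiser. We use the classical fact that a Schr\"odinger operator with a positive supersolution is non-negative (see e.g. Agmon \cite{Agmon}), and we prove it by a standard truncation. For $q\in L^\infty(\Omega)$ and $f,g\in H^1(\Omega)$, put
\[
B(f,g)=\int_\Omega\big[\nabla f\cdot\nabla g-qfg\big]\,dx .
\]

\begin{lemma}\label{lem:pos}
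Let $\Phi\in H^1(\Omega)$ be positive a.e., and assume that $B(\Phi,\zeta)\geq0$ for all non-negative $\zeta\in H^1_0(\Omega)$. Then $B(\varphi,\varphi)\geq0$ for all $\varphi\in H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
By Rellich's theorem, $\lambda=\inf\{B(\varphi,\varphi):\varphi\in H^1_0,\ \|\varphi\|_{L^2}=1\}$ is attained at some $\psi$, which satisfies $B(\psi,\zeta)=\lambda\int_\Omega\psi\zeta$ for all $\zeta\in H^1_0$. Multiply $\psi$ by a real constant so that $\zeta:=(\psi-\Phi)^+\not\equiv0$. Since $\Phi\geq0$, we have $\zeta\in H^1_0$, and
\[
\lambda\int_\Omega\zeta^2\leq B(\zeta,\zeta)=B(\psi-\Phi,\zeta)\leq\lambda\int_\Omega\psi\zeta=\lambda\int_\Omega\zeta^2+\lambda\int_\Omega\Phi\zeta .
\]
As $\int_\Omega\Phi\zeta>0$, it follows that $\lambda\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Take $q=q_u$. By \eqref{EL}, $B(u_j,\cdot)$ vanishes on $H^1_0$ for each $j$. In particular, Lemma~\ref{lem:pos} applies with $\Phi=u_n$. Let $v\in H^1_0(\Omega;\R^n)$. Since $W$ lies above its tangent lines,
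\begin{equation}\label{tangent}
\begin{aligned}
2E(u+v)-2E(u)&\geq\int_\Omega\big[2\nabla u\cdot\nabla v+|\nabla v|^2-q\,(2u\cdot v+|v|^2)\big]\,dx\\
&=\sum_{j=1}^n\big[2B(u_j,v_j)+B(v_j,v_j)\big]\geq0 .
\end{aligned}
\end{equation}
So $u$ is a minimiser. In case 1, $e$ is not orthogonal to $V$, and Proposition~\ref{prop:refl} rules out a second minimiser. Case 2 is \eqref{orbit}.
\end{proof}

\section{The criterion for uniqueness. Proof of Theorem~\ref{thm:min}}\label{sec:min}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Lemma~\ref{lem:exist} provides a minimiser $u$, and \eqref{orbit} describes all the others. If condition 1 fails, then $u$ is unique by Proposition~\ref{prop:refl}. Assume from now on that condition 1 holds, so that $e\perp V$. We must show that non-uniqueness is equivalent to condition 2.

Let $P$ be the orthogonal projection onto $V$. The map
\begin{equation}\label{fold}
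T(y)=Py+|y-Py|\,e
\end{equation}
is $1$-Lipschitz, preserves $|y|$ and fixes $V$ pointwise. Hence $T(u)\in\A_{res}$ and $E(T(u))\leq E(u)$. It follows that $T(u)$ minimises $E$ over $\A_{res}$, and that every minimiser over $\A_{res}$ is a minimiser over $\A$.

If $u$ is not unique, Proposition~\ref{prop:refl} gives $|u-Pu|\geq u\cdot\nu>0$, so condition 2 holds with $\tilde u=T(u)$. Conversely, if $\tilde u$ is as in condition 2, then $\tilde u\cdot e\not\equiv0$. So $\tilde u$ and $S_e\tilde u$ are distinct minimisers, over $\A_{res}$ and over $\A$.

Finally, let $w\neq\tilde u$ be any minimiser over $\A_{res}$. Proposition~\ref{prop:refl} gives $w=S_\nu\tilde u$ with $\nu\perp V$. The vector $\nu$ is parallel to the values of $\tilde u-w$, so it lies in $V+\R e$. Thus $\nu=\pm e$ and $w=S_e\tilde u$.
\end{proof}

\section{Harmonic map problem}\label{sec:HM}

Now let $n\geq2$, and let $u_{bd}\in H^{1/2}(\partial\Omega;\bS^{n-1})$ satisfy \eqref{ass:bd}. Consider $D(u)=\frac12\int_\Omega|\nabla u|^2\,dx$ on $\A^*=\A\cap H^1(\Omega;\bS^{n-1})$. The critical points, which include the minimisers, are the weakly harmonic maps. They satisfy
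\begin{equation}\label{HM}
-\Delta u=|\nabla u|^2u
\end{equation}
when tested against maps in $H^1_0\cap L^\infty$. The next result is \cite[Theorems 1.5 and 5.1]{INSZ}; the part about minimisers goes back to \cite{SS}.

\begin{theorem}
Theorems~\ref{thm:crit} and~\ref{thm:min} remain true with $D$, $\A^*$ and $\A_{res}\cap\A^*$ in place of $E_\eps$, $\A$ and $\A_{res}$.
\end{theorem}

\begin{proof}
{\it Step 1: Existence.}
Take $U\in\A$. Replacing $U_n$ by $|U_n|$, we may assume $U_n\geq0$. Then $Y=U+(1-|U|)^+e$ lies in $\A$ and satisfies $|Y|^2\geq|U|^2+((1-|U|)^+)^2\geq\frac12$. So $Y/|Y|\in\A^*$. The class $\A^*$ is thus non-empty, and it is weakly closed, so $D$ attains its minimum there.

\medskip

\noindent{\it Step 2: The set of minimisers.}
We repeat the proof of Proposition~\ref{prop:refl}. By \eqref{mid}, $\xi$ is sphere-valued and minimises $D$, and \eqref{equal} holds because $|u|=|w|=1$. Equation \eqref{HM} for $\xi$ gives $-\Delta\rho\geq0$, so (M) applies with $q=0$. The rest of that proof is unchanged. Since the map \eqref{fold} preserves the sphere, Section~\ref{sec:min} also applies as written.

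\medskip

\noindent{\it Step 3: Positive critical points.}
Let $u\in\A^*$ solve \eqref{HM} with $u_n>0$ a.e. For $k>0$ take $q=\min\{|\nabla u|^2,k\}$. Then $B(u_n,\zeta)\geq0$ for all bounded non-negative $\zeta\in H^1_0$, and by truncation for unbounded ones too. Lemma~\ref{lem:pos} and monotone convergence as $k\to\infty$ give
\[
\int_\Omega|\nabla u|^2\varphi^2\,dx\leq\int_\Omega|\nabla\varphi|^2\,dx\qquad\text{for all }\varphi\in H^1_0(\Omega).
\]
If $u+v\in\A^*$, then $v\in H^1_0\cap L^\infty$ and $2u\cdot v=-|v|^2$. Testing \eqref{HM} with $v$, we obtain
\[
2D(u+v)-2D(u)=\int_\Omega\big[|\nabla v|^2-|\nabla u|^2|v|^2\big]\,dx\geq0 .
\]
So $u$ is a minimiser, and both cases of Theorem~\ref{thm:crit} follow from Step 2.
\end{proof}

\end{document}
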